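# Almost sure synchronization and its breakdown in a lattice of Bernoulli maps with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether linear transversal stability forces almost every orbit of a lattice of Bernoulli maps $x\mapsto\beta x \pmod 1$ to synchronize. We prove that it does for global coupling of any number $N$ of maps with $\beta\ge3$, and for every symmetric coupling with $N<\beta-1$. In both cases the synchronization time has an exponential tail. We also prove that the implication is false for power-law coupling. For every $\beta\ge14$, an interval of coupling strengths and every sufficiently small exponent $\alpha>0$, all large lattices have an open set of orbits that never synchronize, although the synchronized state is strongly stable.

---

Identical chaotic units can lock onto a common trajectory when they are coupled [1,2]. The usual test for this is the sign of the largest transversal Lyapunov exponent, which is known explicitly for piecewise-linear maps with power-law coupling [3]. The test is local, and for discontinuous maps it leaves open the fate of a typical initial condition. Two sites, however close, are thrown apart whenever a discontinuity passes between them.

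Cencini and Torcini [4] found numerically that lattices of Bernoulli maps can have synchronization times growing exponentially with their size in the linearly stable regime. Pereira, Pinto and Lopes [5] attributed the discrepancy with linear theory to transients. They concluded that in these lattices local stability implies the synchronization of all typical orbits. Their argument is that the periodic orbits in the synchronized state carry total weight one. This does not exclude a second attractor, which would carry a unit weight of its own. The rigorous results known to us for this model concern two sites: Keller, Künzle and Nowicki [6] treated slope 2, and Zhang and Wang [7] slopes 2 and $\pm3$. Just [8] studied many circle maps with a smooth global coupling, but had to assume that the competing invariant set has zero measure.

In this paper we prove the conclusion of Ref. [5], with a bound on the synchronization time, in two regimes, one of which allows any lattice size. We then show that it fails for power-law couplings arbitrarily close to the global one.

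We consider the system
$$
x_{n+1}=B\,F(x_n),\qquad F(x)=(\beta x^{(1)},\dots,\beta x^{(N)})\bmod 1, \tag{1}
$$
on $[0,1)^N$. Here $\beta>1$, $N\ge2$, and $B$ is symmetric with non-negative entries and unit row sums. The power-law coupling of Refs. [3–5] is
$$
B_{ii}=1-\varepsilon,\qquad B_{ij}=\varepsilon\,\eta^{-1}r_{ij}^{-\alpha}\quad(i\ne j), \tag{2}
$$
where $r_{ij}$ is the distance along a ring and $\eta=\sum_{j\neq i}r_{ij}^{-\alpha}$. Global coupling corresponds to $\alpha=0$.

Put $y=\beta x$ and $A=\beta B$. Then $y_{n+1}=A\{y_n\}$, where braces denote fractional parts. Let $\mathbf 1$ be the vector of ones, $\bar y$ the lattice average, $\Pi y=y-\bar y\mathbf 1$, and $M=A\Pi$. If $\rho$ is the spectral radius of $M$, the largest transversal exponent is $\ln\rho$.

An orbit *synchronizes* if $\Pi y_n\to0$. It is *split* at time $n$ if the integer parts of the $y_n^{(i)}$ are not all equal. When it is not split, $\Pi y_{n+1}=My_n$. The *synchronization time* $\tau\le\infty$ is the first time from which no split occurs. From then on the distance to the synchronized state decays at least as fast as $\rho^{n-\tau}$.

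**Theorem 1.** *If $\rho\ge1$, the initial conditions that synchronize have zero Lebesgue measure. Suppose that $\rho<1$ and that one of the following holds:*

*(a) the coupling is (2) with $\alpha=0$, $N$ is arbitrary, and $\beta>\max\{2,1+2\rho\}$;*

*(b) $B$ is arbitrary and $\beta>N+1$.*

*Then $\mathrm{Leb}\{\tau>n\}\le Ce^{-cn}$ for some $C,c>0$. In particular, for global coupling with $\beta\ge3$, and for every $\alpha$ with $N<\beta-1$, almost every orbit synchronizes if and only if $\rho<1$.*

**Theorem 2.** *Let $\beta\ge14$, and choose $\varepsilon$ so that $\lambda=\beta(1-\varepsilon)$ satisfies*
$$
\lambda(1-\lambda)<\frac2\beta<\frac{\lambda}{1+\lambda},\qquad \beta^2\lambda^3<1. \tag{3}
$$
*For every sufficiently small $\alpha>0$ and all $N\ge N_0(\alpha)$, the lattice (2) has $\rho<\beta^{-2/3}$. Nevertheless, there is a non-empty open set of initial conditions for which $\max_{i,j}|x_n^{(i)}-x_n^{(j)}|\ge\beta^{-2}$ for all $n\ge0$.*

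Condition (3) holds for all $\lambda$ slightly above $2/(\beta-2)$, because $8\beta^2<(\beta-2)^3$ when $\beta\ge14$.

We begin with the first assertion of Theorem 1. Let $e\perp\mathbf 1$ be an eigenvector of $M$ with eigenvalue $\nu$, $|\nu|\ge1$. Then
$$
e\cdot y_{n+1}=\nu\,(e\cdot y_n-e\cdot\lfloor y_n\rfloor).
$$
On a synchronizing orbit $e\cdot\lfloor y_n\rfloor$ tends to zero. It takes finitely many values, so it eventually vanishes. Since $|\nu|\ge1$, the quantity $e\cdot y_n$ must then vanish too. This confines $y_0$ to countably many hyperplanes.

For the second assertion we may assume $0<\rho<1$, since $\rho=0$ gives $\tau\le1$. We follow pieces of unstable manifolds and compare their expansion with their fragmentation. This is the standard growth argument for systems with singularities [9], and related counting arguments have been applied to small lattices [7,10].

A *segment* is a set $\gamma=\{y+t\mathbf 1:0<t<\ell\}\subset[0,\beta]^N$. It has length $\ell\le\beta$ and *spread* $D=\|\Pi y\|_2$. The points at which some coordinate is an integer cut it into *pieces*. Each piece is mapped affinely onto a segment $\beta$ times longer, called a child of $\gamma$.

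Let $\mathbb P_\gamma$ be the uniform distribution of $y_0$ on $\gamma$. The successive descendants $\gamma_n\ni y_n$ form a Markov chain, and given this chain up to time $n$, the point $y_n$ is uniform on $\gamma_n$. If $\ell_n$ is the length of $\gamma_n$ and $\mathcal N_n$ is the number of descendants of generation $n$, then
$$
\mathbb E_\gamma[1/\ell_n]=\mathcal N_n/(\beta^n\ell). \tag{4}
$$
We claim that, under (a) or (b), there are $C$ and $\vartheta<1$ such that for all $\gamma$ and $n$
$$
\mathbb E_\gamma[1/\ell_n]\le C\vartheta^n/\ell+C. \tag{5}
$$
We always have $\mathcal N_1\le N+1+N\ell$. Under (b), iterating (4) with this bound proves (5).

Under (a) we use the geometry of global coupling. The distinct points among $-y^{(i)} \bmod 1$ divide the circle into $q\le N$ *gaps*, of lengths $h_1,\dots,h_q$. The parameter $t$ of a piece lies, modulo one, in a single gap, and we say that the piece *uses* that gap. Every piece other than the first and the last fills its gap.

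On a piece using gap $k$, the consecutive differences of the sorted distinct values of $\{y\}$ are the other gaps. Moreover, $A\{y\}$ equals $\pm\rho\{y\}$ plus a multiple of $\mathbf 1$. The child therefore has gaps
$$
h_k'=\rho h_k+1-\rho,\qquad h_j'=\rho h_j\quad(j\ne k). \tag{6}
$$

Fix $n$ and suppose that $\ell\le\ell^{(n)}:=(1-\rho)\rho^n\beta^{-n}$. By (6), a gap that has been used stays longer than every descendant up to generation $n$. So along any line of descent at most $N$ of the first $n$ steps take an inner piece. Each step offers at most two outer and $N$ inner pieces, whence $\mathcal N_n\le2^n(1+nN)^N$. Subdividing a general segment gives
$$
\mathcal N_n\le2^n(1+nN)^N\,(1+\ell/\ell^{(n)}).
$$
Since $\beta>2$, we can fix $n$ with $2^n(1+nN)^N<\beta^n$. Iterating (4), with the one-step bound for the intermediate times, proves (5).

We next estimate the probability of a split. A point uniform on a segment of length $\ell$ has its parameter in a given 1-periodic set, of measure $s$ per period, with probability at most $s(1+1/\ell)$. The parameters that give a split form such a set with $s\le2D$. Until the first split, $D$ contracts at least by the factor $\rho$ at each step. In case (a), a gap contracts by $\rho$ until it is first used. Thus (5) yields
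$$
\begin{aligned}
\mathbb P_\gamma(\text{the first split is at time }j)&\le C\rho^jD\,(1+1/\ell),\\
\mathbb P_\gamma(\text{gap }k\text{ is first used at time }j)&\le C\rho^jh_k\,(1+1/\ell).
\end{aligned}\tag{7}
$$
Hence there is $\kappa_0>0$ such that $\mathbb P_\gamma(\tau=0)\ge1/2$ whenever $D(1+1/\ell)<\kappa_0$. We call such a segment *good*, and we call $\gamma$ *synchronizable* if $\mathbb P_\gamma(\tau<\infty)>0$.

Being synchronizable is an open property. By (5) and Fatou's lemma, $\liminf 1/\ell_n<\infty$ almost surely, so a synchronizable $\gamma$ has a good descendant, say of generation $n$. Choose a closed parameter interval $I$ that is mapped into this descendant and whose image is still good. The orbits starting in $I$ keep a positive distance from the discontinuities for $n$ steps. For every segment $\gamma'$ close to $\gamma$, the interval $I$ therefore has the same itinerary and a good image, and
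$$
\mathbb P_{\gamma'}(\tau\le n)\ge |I|/(2\beta). \tag{8}
$$

The main step is to show that *every segment is synchronizable*. Consider first case (b). A segment with $\ell\le1$ has at most $N+1$ pieces, so it has a child at least $\beta/(N+1)>1$ times longer. We may thus assume $\ell>1$.

Choose $z\in y+\mathbb Z^N$ minimizing $\|\Pi z\|_2$. Changing one coordinate of $z$ by $\pm1$ changes $\|\Pi z\|_2^2$ by $\pm2(\Pi z)^{(i)}+1-1/N$. Minimality gives
$$
|(\Pi z)^{(i)}|\le\frac12-\frac1{2N}.
$$
This is a quantitative form of the known fact that data on a circle avoid the antipode of their intrinsic mean [11].

The points $\Pi z+(\frac12+t)\mathbf 1$ with $|t|<1/(2N)$ lie in $(0,1)^N$. Because $\ell>1$, each of them is the fractional part of a point of $\gamma$. So the image of $\gamma$ contains a segment of length $\beta/N>1$ and spread at most $\rho D$. Repeating the argument, we find a good segment inside some iterated image of $\gamma$. The iterated map is piecewise affine on $\gamma$, with finitely many pieces, so $\gamma$ is synchronizable.

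In case (a) we argue by induction on the number $q$ of gaps. If $q=1$, all children have zero spread. Let $q\ge2$, denote the length of the smallest gap by $h$, and fix $\xi$ with
$$
\max\{2,\ \beta/(\beta-2\rho)\}<\xi<\beta .
$$
Hypothesis (a) allows this choice.

As long as $\ell<\xi h$, we take a piece that fills a gap if there is one. Otherwise there are at most two pieces, and we take the longer. In both cases the length is multiplied by at least $\beta/\xi>1$, so we eventually reach $\ell\ge\xi h$.

From this moment we fix a smallest gap $k$ and never use it again. By (6) it remains a smallest gap. There are two possibilities at each step.

* Some piece fills another gap $k'$. We take that piece, and the new ratio $\ell/h$ is $\beta h_{k'}/(\rho h)\ge\xi$.
* No piece fills another gap. Then at most one piece uses gap $k$, and all other pieces are outer ones. One of them has length at least $(\ell-h)/2$. Taking it multiplies $\ell/h$ by at least $\beta(1-1/\xi)/(2\rho)>1$.

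The procedure can therefore be continued forever. By (6), each ratio $h_{k'}/h$ is non-decreasing, and it increases by at least $1-\rho$ whenever $k'$ is used. So $\ell/h$ is unbounded if the first possibility occurs infinitely often. If it occurs finitely often, $\ell/h$ tends to infinity.

We thus reach a descendant for which $h_k(1+1/\ell)$ is as small as we wish. By (7), starting from it, gap $k$ is never used with positive probability. By Fatou's lemma there is then a line of descent along which $h_k\to0$ and $\limsup\ell_n>0$. A subsequence converges to a segment of positive length with fewer than $q$ gaps. That segment is synchronizable by the induction hypothesis. By (8), so are the nearby descendants of $\gamma$, and hence so is $\gamma$.

It remains to bound the tail of $\tau$. By (5) there are $n_0$ and $\ell_*>0$ such that $\mathbb E_\gamma[1/\ell_{n_0}]\le1/(2\ell)$ whenever $\ell<\ell_*$. Let $T$ be the first non-negative multiple of $n_0$ at which the length is at least $\ell_*$. Then $\mathbb P_\gamma(T>jn_0)\le2^{-j}\ell_*/\ell$, so that $\mathbb E_\gamma e^{c'T}\le C/\ell$ for some $c'>0$. Segments of length at least $\ell_*$ form a compact set. By (8), there are $n_1$ and $p>0$ such that $\mathbb P_\gamma(\tau\le n_1)\ge p$ for all of them.

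Start a trial from such a segment, and let $S$ be the first time $\ge n_1$ at which a split occurs. If $S<\infty$, the trial fails. We then wait, from time $S+1$, for a time $T'$ defined like $T$, and start a new trial. A failed trial lasts $U=S+1+T'$.

We have $\mathbb P(S<\infty)\le1-p$, and $\mathbb P(S=j)\le C\rho^j$ by (5) and (7). The Cauchy–Schwarz inequality and (5) give
$$
\mathbb E[e^{c'T'/2};S=j]\le\big(\mathbb P(S=j)\,C\,\mathbb E[1/\ell_{j+1}]\big)^{1/2}\le C\rho^{j/2}.
$$
Hence $\mathbb E[e^{c''U};S<\infty]\le C$ for some $c''>0$. By Hölder's inequality, for small $c>0$,
$$
\mathbb E[e^{cU};S<\infty]\le C^{c/c''}(1-p)^{1-c/c''}<1 ,
$$
uniformly in the starting segment. Summing over the number of failed trials gives $\mathbb E_\gamma e^{c\tau}\le C/\ell$ for every segment. Finally, we foliate the cube by maximal segments. The integral of $1/\ell$ over the cube is finite, being proportional to the volume of its projection along $\mathbf 1$. This proves Theorem 1.

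We now turn to Theorem 2. The ring will be divided into two arcs oscillating in antiphase, a state that is unstable only along $\mathbf 1$. A small population of sites lies in one arc but follows the motion of the other. Since $\alpha>0$, these sites feel slightly different fields, and they can be lined up at closely spaced values.

At regular intervals the discontinuity passes through this line. The number of sites that cross it is proportional to the drift along $\mathbf 1$, and their jumps cancel the drift. This is the principle of chaos control of Ott, Grebogi and Yorke [12], except that here the controller is part of the lattice.

Put $g=\lambda/(1+\lambda)$ and $X=g-2/\beta$. Let $a$ be the integer with $\frac12\le a+3-\beta<\frac32$, and define
$$
\delta=\frac{a+3-\beta}{\beta-1},\qquad
\sigma=\frac{\beta-3-\delta-(\beta+1)X}{\beta-(\beta+1)g},\qquad \theta=1-\sigma. \tag{9}
$$
From (3) and $\beta\ge14$ we have
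$$
0<X<\lambda^2g<\lambda^3<\beta^{-2},\qquad 2/\beta^2<\delta<2/\beta,\qquad 0<\sigma<1. \tag{10}
$$
Fix $\lambda_1$ with $\lambda<\lambda_1<(\beta\lambda)^{-2}$, and define the integer $Q$ by $\lambda_1^{2Q+2}<\alpha\le\lambda_1^{2Q}$. Set
$$
\Lambda=\beta^{2Q},\quad \omega=\lambda^{2Q},\quad \Delta=\sqrt{\alpha\omega},\quad \mu=\omega\Lambda^{-4},\quad R=\lceil\Lambda^4\rceil .
$$
Since $\beta\lambda>2$ and $\beta^2\lambda^3<1$,
$$
\Lambda^{-1}\ll\omega\ll\Delta\ll\alpha\ll(\Lambda\omega)^{-2},\qquad \omega^8\ll\mu , \tag{11}
$$
where $\ll$ means that the ratio is exponentially small in $Q$. From now on, constants depend only on $\beta,\varepsilon,\lambda_1$. The symbols $O$ and $o$ refer to $\alpha\to0$ and are uniform in time and in $N\ge N_0(\alpha)$. Norms are supremum norms.

Write $M=\lambda\Pi+K$, so that $K\Pi=\Pi K=K$. Identify site $i$ with the arc of length $1/N$ centred at $i/N$ on a circle with coordinate $|s|\le\frac12$. For fixed $\alpha<1$ and $N\to\infty$, Riemann sums show that $K$ converges in operator norm to convolution with
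$$
\kappa(s)=\beta\varepsilon\big[(1-\alpha)|2s|^{-\alpha}-1\big].
$$
We use the same letters for the limiting operators.

The kernel satisfies $|\kappa(s)|\le C\alpha|s|^{-\alpha}\ln(1/|s|)$ and $|\kappa'(s)|\le C\alpha|s|^{-1-\alpha}$. We integrate these bounds, using $\ln(1/\mu)\le CQ$. For $\|\phi\|\le1$ and $\mu\le d\le\frac14$ this gives
$$
\begin{gathered}
\|K\|\le C\alpha,\qquad \|K\phi\|\le CQ\alpha d\ \text{ if }\ \overline{|\phi|}\le d,\\
|K\phi(s)-K\phi(s')|\le CQ\alpha d\ \text{ if }\ |s-s'|\le d.
\end{gathered}\tag{12}
$$
The first two bounds also hold on the lattice for large $N$. In particular, $\rho\le\lambda+C\alpha<\beta^{-2/3}$.

The binomial formula gives
$$
M^{2k-1}-M^{2k}=g_k\Pi+E_k,\qquad g_k=\lambda^{2k-1}(1-\lambda),\qquad E_k=KP_k(K), \tag{13}
$$
where $P_k$ is a polynomial with $\|P_k(K)\|\le Ck(\lambda+C\alpha)^{2k}$. Summing over $k\ge1$, we obtain $\sum g_k=g$ and $\sum E_k=(1+\lambda)^{-2}K+O(\alpha^2)$.

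We observe the dynamics every second step. Call $m$ a *control time* if $Q$ divides $m$. Put $b_m=1$ at control times and $b_m=3$ otherwise. Let $v_m=y_{2m}-a\mathbf 1$, let $\chi_m$ be the indicator of the sites where $v_m\ge0$, and set
$$
w_m=Av_m-(A-I)\chi_m+(\beta-b_m)\mathbf 1 .
$$
Suppose that
$$
\|v_m\|<1\quad\text{and}\quad w_m\in[0,1)^N . \tag{14}
$$
Then $\{y_{2m}\}=v_m+\mathbf 1-\chi_m$ and $y_{2m+1}=w_m+b_m\mathbf 1-\chi_m$, so $v_{m+1}=Aw_m-a\mathbf 1$. With $c_1=1-1/\beta$, this reads
$$
\begin{aligned}
\bar v_{m+1}&=\beta^2(\bar v_m-c_1\bar\chi_m)+\beta(\beta-b_m)-a,\\
\Pi v_{m+1}&=M^2v_m+(M-M^2)\chi_m .
\end{aligned}\tag{15}
$$

For any prescribed sequence of indicators $(\chi_m)_{m\in\mathbb Z}$, the recursion (15) has a unique bounded solution. Its average is
$$
\bar v_m=c_1\sum_{k\ge0}\beta^{-2k}\bar\chi_{m+k}-\frac{\beta-3-\delta}{\beta+1}-Y_m,\qquad
Y_m=\sum_{k\ge0}\frac{3-b_{m+k}}{\beta^{2k+1}}. \tag{16}
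$$
The solution itself is $v_m=G_m+\Phi_m$, where the on-site term $G_m$ and the field $\Phi_m$ are
$$
G_m=\sum_{k\ge1}g_k\chi_{m-k},\qquad
\Phi_m=\Big(\bar v_m-\sum_{k\ge1}g_k\bar\chi_{m-k}\Big)\mathbf 1+\sum_{k\ge1}E_k\chi_{m-k}. \tag{17}
$$
By (9), the bracket in (17) equals $-X-Y_m$ when all $\bar\chi_m$ equal $\sigma$. At control times $Y_m=2/\beta+O(\Lambda^{-1})$, and so $X+Y_m=g+O(\Lambda^{-1})$.

We construct a reference solution $v^*$, first on the continuous circle. Let $\mathcal A$ be the arc of length $1-\sigma'$ centred at $0$, where $\sigma'=\sigma+O(\alpha)$ is chosen below, and let $\mathcal C$ be its complement. Inside $\mathcal A$ we place short arcs, called *blocks*, of two kinds:

* For $j=1,\dots,8$, *group* $j$ consists of $2R$ blocks of length $\mu$, indexed by $-R<r\le R$. They carry the label $j$.
* For $j=1,\dots,7$, there is one *spacer* of length $\Delta$, with the label $j+\frac12$.

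At times other than control times, $\chi_m^*$ is the indicator of $\mathcal C$ together with all blocks. At time $jQ$, $1\le j\le8$, it is the indicator of $\mathcal C$, of the blocks with label less than $j$, and of the blocks $r\le0$ of group $j$. This pattern is repeated with period $8Q$, and group indices are read modulo 8.

With $c_2=1/\lambda-1$, define the gains
$$
p_j=\frac1{c_1+c_2}\quad(j\text{ even}),\qquad
p_j=\frac{c_2\Lambda^2+c_1\omega^2}{c_1c_2(\Lambda-\omega)^2}\quad(j\text{ odd}). \tag{18}
$$
They are bounded above and below by positive constants. We want to position the blocks so that
$$
v^*_{jQ}=\begin{cases}(\frac12-r)\,\mu/p_j&\text{at the centre of block }r\text{ of group }j,\\[2pt]
-c_1\Delta/2&\text{at the centre of spacer }j+\frac12.\end{cases} \tag{19}
$$
While solving (19) we allow the blocks to overlap. We then compute the averages $\bar\chi^*_m$, and the on-site term of each block, as if they were disjoint, and we use the indicator of their union in $E_k\chi^*_{m-k}$. The left sides of (19) are then continuous functions of the centres.

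By dominated convergence, $\kappa/\alpha\to-\beta\varepsilon(1+\ln|2s|)$ in $L^1$. Define
$$
H(s)=-\int_{-\theta/2}^{\theta/2}\big[1+\ln\big(2\,\mathrm{dist}(s,s')\big)\big]\,ds' .
$$
This function is continuous and even. It is strictly decreasing on $[0,\frac12]$, since $H'(s)=\ln\mathrm{dist}(s,\theta/2)-\ln\mathrm{dist}(s,-\theta/2)$.

The blocks have total length $O(\Delta)$. Equations (11)–(13), (16) and (17) therefore give, uniformly in their positions,
$$
\Phi_{jQ}(s)+g=c_3(\sigma'-\sigma)-c_4\alpha H(s)+o(\alpha),
$$
where $c_3=\beta/(\beta+1)-g>0$ and $c_4=\beta\varepsilon/(1+\lambda)^2$. We choose $\sigma'=\sigma+c_4\alpha H(\theta/4)/c_3$, so that
$$
\Phi_{jQ}(s)+g=c_4\alpha\big[H(\theta/4)-H(s)+o(1)\big]. \tag{20}
$$

On every block $G_{jQ}=g+O(\omega)$, and the right sides of (19) are $O(\Delta)=o(\alpha)$. So in each equation of (19) the left side is smaller than the right side when the centre concerned is at $\theta/8$, and larger when it is at $3\theta/8$. This holds wherever the other centres are.

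The Poincaré–Miranda theorem [13] states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$th component is negative on one of the two faces normal to the $i$th axis and positive on the other. Hence (19) has a solution with all centres in $[\theta/8,3\theta/8]$.

We check that these blocks are disjoint. By (12) and (13), $\Phi_m$ varies by at most $CQ\alpha d=o(d)$ over a distance $d\ge\mu$. The patterns seen from two control times $jQ$ and $j'Q$, $1\le j,j'\le8$, differ only at multiples of $Q$. Also $\bar\chi^*_{jQ}-\bar\chi^*_{j'Q}=(j-j')\Delta+O(\omega)$. Thus (16) and (17) give
$$
\Phi_{jQ}-\Phi_{j'Q}=c_1(j-j')\Delta+o(\Delta).
$$
Together with (19), this shows that throughout a block with label $\nu$,
$$
\Phi_{jQ}+g=c_1(j-\nu)\Delta+o(\Delta),\qquad 1\le j\le8. \tag{21}
$$
So blocks with different labels cannot meet. For two blocks of group $j$, the on-site terms at time $jQ$ differ by $O(\omega^8)=o(\mu)$. By (19), the values of $\Phi_{jQ}$ at their centres differ by at least $\mu/p_j-o(\mu)$, so these blocks cannot meet either.

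We now return to the lattice, replacing each arc by the sites it contains. For fixed $\alpha$, the fields $\Phi_m$ converge uniformly to their continuum values as $N\to\infty$. Take $N$ so large that the errors in the fields, and the total error in the block lengths, are $o(\mu)$. By (19)–(21), at each control time $jQ$ the reference solution has two properties:

(i) on block $r$ of group $j$, we have $v^*_{jQ}=(\frac12-r)\mu/p_j+o(\mu)$;

(ii) at all other sites $|v^*_{jQ}|\ge c_1\Delta/3$, and $v^*_{jQ}$ is positive exactly where $\chi^*_{jQ}=1$.

For (ii), note that $v^*_{jQ}$ is positive and of order $\alpha$ on $\mathcal C$, and equals $-g+o(1)$ on the part of $\mathcal A$ outside the blocks.

Take any $v_0$ with $\|v_0-v_0^*\|<\mu$. Define $v_m$ for $m\ge0$ by (15), letting $\chi_m$ be the indicator of $\{v_m\ge0\}$ at control times and $\chi_m=\chi_m^*$ at other times. We first show that this sequence stays close to $v^*$ on average, and then that it is an orbit of (1).

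For $j\ge0$ put
$$
\phi_j=\chi_{jQ}-\chi^*_{jQ},\qquad q_j=\bar\phi_j,\qquad e_j=\bar v_{jQ}-\bar v^*_{jQ},\qquad \zeta_j=c_2\sum_{i=1}^j\omega^iq_{j-i}.
$$
Since $g_{iQ}=c_2\omega^i$, equation (15) gives
$$
e_{j+1}=\Lambda(e_j-c_1q_j),\qquad \zeta_{j+1}=\omega(\zeta_j+c_2q_j), \tag{22}
$$
$$
v_{jQ}-v^*_{jQ}=(e_j-\zeta_j)\mathbf 1+\sum_{i=1}^j\big(c_2\omega^i+E_{iQ}\big)\phi_{j-i}+O(\mu). \tag{23}
$$
Let $\epsilon_j=\mu+\sum_{i=1}^j\|E_{iQ}\phi_{j-i}\|$.

Suppose that each earlier $\phi_i$ is supported in group $i$, and that $|e_j-\zeta_j|+\epsilon_j=o(\omega)$. Then (23) is $o(\Delta)$, so $\phi_j$ is supported in group $j$ by (ii). On that group $\phi_{j-i}$ vanishes for $1\le i<8$, and (23) reduces to $e_j-\zeta_j+O(\epsilon_j)$. By (i), the blocks of the group have spacing $\mu/p_j$ and extend a distance of order $\omega$ on each side of zero. Counting the blocks that change sign, we obtain the feedback law
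$$
q_j=p_j(e_j-\zeta_j)+O(\epsilon_j),\qquad \overline{|\phi_j|}=O(|e_j-\zeta_j|+\epsilon_j). \tag{24}
$$

Put $Z=\Lambda^2\mu$. We claim that, for every even $j$ and all $i<j$, the function $\phi_i$ is supported in group $i$ and
$$
|c_2e_j+c_1\zeta_j|\le Z,\qquad |\zeta_j|\le Q\Lambda\omega Z,\qquad
\overline{|\phi_i|}\le\begin{cases}Q\Lambda Z,& i\text{ odd},\\ Q^2\Lambda\omega Z,& i\text{ even}.\end{cases} \tag{25}
$$
All these bounds are $o(\omega)$, and the claim holds for $j=0$.

Assume it for an even $j$. By (13), $\|E_{iQ}\phi\|\le CQi(2\omega)^i\|K\phi\|$. Using (12) and then (11), we find
$$
\epsilon_j\le\mu+CQ^3\alpha\Lambda\omega Z=o\big(Z/(\Lambda\omega)\big).
$$
Since $e_j=O(Q\Lambda\omega Z)$, the law (24) applies. It gives $\overline{|\phi_j|}=O(Q\Lambda\omega Z)$, which is within the bound in (25) for large $Q$.

Put $z=e_j-c_1q_j$ and $z'=\zeta_j+c_2q_j$. The even gain in (18) gives $z-z'=O(\epsilon_j)$, while $c_2z+c_1z'=c_2e_j+c_1\zeta_j$. Hence $z=O(Z)$, and (22) becomes
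$$
e_{j+1}=\Lambda z,\qquad \zeta_{j+1}=\omega z+o(Z/\Lambda).
$$
At the next control time,
$$
\epsilon_{j+1}\le\mu+CQ^4\alpha\Lambda\omega^2Z=o(Z/\Lambda).
$$
So (24) applies again and gives $q_{j+1}=p_{j+1}(\Lambda-\omega)z+o(Z/\Lambda)$ and $\overline{|\phi_{j+1}|}=O(\Lambda Z)$. By (22), $\zeta_{j+2}=O(\Lambda\omega Z)$ and
$$
c_2e_{j+2}+c_1\zeta_{j+2}=\big[c_2\Lambda^2+c_1\omega^2-c_1c_2\,p_{j+1}(\Lambda-\omega)^2\big]z+o(Z).
$$
The bracket vanishes by the choice of the odd gain. This proves (25) for $j+2$ when $Q$ is large, and so for all even $j$.

We finally verify that $(v_m)$ is a true orbit. Between control times, $|\bar v_m-\bar v_m^*|$ is bounded by its value at the next control time, so it is always $o(1)$. Also $\bar\chi_m=\sigma+o(1)$. Setting $\chi_m=\chi^*_m$ for $m<0$, we obtain
$$
v_m=-(X+Y_m)\mathbf 1+G_m+o(1),\qquad 0\le G_m\le g. \tag{26}
$$
In particular $\|v_m\|\le g+o(1)<1$.

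Let $m$ not be a control time. On $\mathcal A$ outside the blocks we have $G_m=0$, so $v_m<0$. On $\mathcal C$ and on the blocks, the only terms that can be missing from $G_m$ are those with $Q\mid m-k$. There are two cases, and we use (10) in each.

* If $m\equiv1\pmod Q$, then $Y_m=o(1)$ and $v_m\ge g-g_1-X-o(1)=\lambda^2g-X-o(1)>0$.
* Otherwise $Y_m\le2\beta^{-3}+o(1)$ and $v_m\ge 2/\beta-g_2-2\beta^{-3}-o(1)>0$.

Thus $\chi_m$ is the indicator of $\{v_m\ge0\}$ at all times.

To compute $w_m$, we substitute (26) in its definition. We use the identities $(\beta-\lambda)(1-g)=\beta-(\beta+1)g$ and $\beta Y_m=3-b_m+Y_{m+1}/\beta$, together with (9). The result is
$$
w_m=\big(X+\delta-Y_{m+1}/\beta\big)\mathbf 1+\lambda G_m+(1-\lambda)\chi_m+o(1).
$$
By (10), the first bracket stays in a compact subinterval of $(0,g)$. The sum of the next two terms lies in $[0,1-g]$. So (14) holds for all $m\ge0$, and $(v_m)$ describes the orbit of $x_0=(v_0+a\mathbf 1)/\beta\in(0,1)^N$.

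These initial conditions fill an open set. By (26) and the formula for $w_m$, a site of $\mathcal C$ and a site of $\mathcal A$ outside the blocks differ in $y_n$ by $g+o(1)$ in absolute value, at both even and odd times. Since $g>2/\beta$, they differ in $x_n$ by at least $\beta^{-2}$. This proves Theorem 2.

In conclusion, linear stability gives the exact threshold for almost sure synchronization of globally coupled Bernoulli maps with $\beta\ge3$, whatever their number. It does so as well for any symmetric coupling when $N<\beta-1$. In both cases the synchronization time has an exponential tail, a behavior observed numerically for Bernoulli maps in Refs. [4,5]. Hyperbolicity alone does not guarantee this. At the coupling strengths (3), large lattices synchronize almost surely for $\alpha=0$. For each small $\alpha>0$, all sufficiently large lattices have a set of positive measure that never synchronizes, so their mean synchronization time is infinite.

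The constants in Theorem 1 depend on $N$. The open set in Theorem 2 is very small and $N_0$ is very large, and we have not estimated how often random initial conditions are trapped. The theorems do not decide the linearly stable case for $\beta\le2$, which includes the value $\beta=1.1$ simulated in Refs. [4,5].

**References**

[1] A. Pikovsky, M. Rosenblum, J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences*, Cambridge University Press, 2001.

[2] L. M. Pecora, T. L. Carroll, Phys. Rev. Lett. 64 (1990) 821.

[3] C. Anteneodo, S. E. de S. Pinto, A. M. Batista, R. L. Viana, Phys. Rev. E 68 (2003) 045202(R).

[4] M. Cencini, A. Torcini, Nonlinearly driven transverse synchronization in coupled chaotic systems, Physica D 208 (2005) 191.

[5] R. F. Pereira, S. E. de S. Pinto, S. R. Lopes, Synchronization time in a hyperbolic dynamical system with long-range interactions, arXiv:1004.3160.

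[6] G. Keller, M. Künzle, T. Nowicki, Some phase transitions in coupled map lattices, Physica D 59 (1992) 39.

[7] J. Zhang, Y. Wang, Intermittent-synchronization in non-weakly coupled piecewise linear expanding map lattice: a geometric-combinatorics method, arXiv:2507.14646.

[8] W. Just, Globally coupled maps: almost analytical treatment of phase transitions, arXiv:chao-dyn/9405008.

[9] N. Chernov, Decay of correlations and dispersing billiards, J. Stat. Phys. 94 (1999) 513.

[10] T. Li, W.-W. Lin, Y. Wang, S.-T. Yau, Intermittent behaviors in weakly coupled map lattices, arXiv:1711.01457.

[11] T. Hotz, S. Huckemann, Intrinsic means on the circle: uniqueness, locus and asymptotics, arXiv:1108.2141.

[12] E. Ott, C. Grebogi, J. A. Yorke, Controlling chaos, Phys. Rev. Lett. 64 (1990) 1196.

[13] W. Kulpa, The Poincaré–Miranda theorem, Amer. Math. Monthly 104 (1997) 545.
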